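\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,cite}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\operatorname{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\volf}{\operatorname{vol}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_{\mathrm{v}}}
\newcommand{\dD}{\mathrm{d}^{\vartriangle}}
\newcommand{\dDh}{\mathrm{d}^{\vartriangle}_{\mathrm{h}}}
\newcommand{\hh}{h_{\mathrm{h}}}
\newcommand{\hv}{h_{\mathrm{v}}}
\newcommand{\Iop}{\mathcal{I}^{\vartriangle}}
\newcommand{\Eop}{\mathcal{E}^{\vartriangle}}
\newcommand{\Hv}{H_{\mathrm{var}}}
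\newcommand{\mbn}{\mathbf{n}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mbJ}{\mathbf{J}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\intp}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{The global cohomology of the difference variational bicomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The augmented difference variational bicomplex is known to be exact when the dependent variables range over $\R^q$. We develop the global theory. The interior rows are exact on every open domain of fields with values in any manifold $M$, with or without gauge symmetry. For unrestricted $M$-valued fields, we compute the remaining cohomology in every degree and obtain optimal stencil bounds. The bicomplex is exact if and only if $M$ has the real homology of a point, and Takens' formula for the differential case fails. For slowly varying fields, we prove Takens' formula and its equivariant version for every compact gauge group. This extends L\"uscher's classification of topological densities to nonabelian groups at finite lattice spacing. Finally, we show that if slow variation is defined only by bounding the distance between nearest neighbours, Takens' formula holds in one and two dimensions but can fail in three, for arbitrarily small bounds.
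\vspace{0.2cm}

Keywords: difference variational bicomplex; null Lagrangian; inverse problem; lattice gauge field; equivariant cohomology
\vspace{0.2cm}

Mathematics Subject Classification: 39A12; 58E30; 55N91; 81T25
\end{abstract}

\section{Introduction}

The variational bicomplex answers two basic questions about differential equations: which Lagrangians have identically vanishing Euler--Lagrange equations, and which systems come from a Lagrangian? Locally, the answers follow from exactness \cite{An1989,Ts1982,Vi1984}. Globally, there are obstructions, which Takens \cite{Ta1979} identified with de Rham classes of the total space.

For difference equations, exactness at the Euler--Lagrange operator is due to Kupershmidt \cite{Ku1985}, and exactness of the variational complex to Hydon \& Mansfield \cite{HyMa2004}. Peng \& Hydon \cite{PH2023}, building on \cite{Pe2013}, proved that the whole augmented difference variational bicomplex is exact (see also \cite{Zh2010}). Their dependent variables lie in $\R^q$, and their vertical homotopy rescales these variables. No such scaling is available for fields with values in a sphere or a group, or for most Lagrangians with singularities. The topology of the base lattice was studied in \cite{MaHy2008}; our subject is the topology of the space of fields.

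The same questions arise in lattice gauge theory, where topological charges can be defined for fields that vary slowly \cite{BL1981,Lu1982,PS1990}. L\"uscher \cite{Lu1999} proved that every local gauge-invariant null Lagrangian for such $U(1)$ fields on $\Z^4$ is a Chern polynomial plus a divergence; see \cite{FSW} for other dimensions. He pointed out the difficulty of the nonabelian case, and later suggested that the lattice classes should match those of the continuum \cite{LuRev} (in a setting with two extra continuous variables). Nonabelian results were obtained in perturbation theory \cite{Su2000,Lu2000,IOS} and for the electroweak anomaly \cite{KN2001}. Very recently, nonperturbative fermion measures for nonabelian chiral theories have been proposed \cite{Cr2026} (see also \cite{Yu2026}). Our aim is to compute the cohomology itself, in every degree and dimension, with arbitrary matter fields.

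This paper establishes the global form of the exactness theorem of \cite{PH2023}. Section \ref{sec:back} recalls the background. Section \ref{sec:dom} constructs the bicomplex on an arbitrary domain and proves that its interior rows are always exact. Section \ref{sec:free} computes the cohomology $\Hv$ of the variational complex for unrestricted fields with values in any manifold; it also gives optimal stencil bounds, which sharpen the exactness theorem even for $\R^q$. Our main result, Theorem \ref{thm:main}, is in Section \ref{sec:slow}. For slowly varying fields with values in a compact manifold $M$, coupled to a compact gauge group $G$, it states that
\begin{equation}\label{eq:main}
\Hv^m\cong\bigoplus_{k+l=m}H^k(\R^p/\Gamma)\otimes H^l_G(M),
\end{equation}
where $\Gamma\subset\Z^p$ is the group of translations under which forms are required to be invariant. Section \ref{sec:null} deduces the classification of null Lagrangians. Section \ref{sec:sharp} shows that \eqref{eq:main} becomes false if our definition of slow variation is replaced by the plain nearest-neighbour bound. Forms with exponentially decaying tails are treated in the Appendix.

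\section{The differential case and equivariant forms}\label{sec:back}

All homology and cohomology groups have real coefficients, and manifolds are smooth, nonempty and without boundary. For the trivial bundle $\R^p\times M\rightarrow\R^p$, Takens' theorem \cite{Ta1979,An1989} states that the interior rows of the augmented differential bicomplex are exact, and that the variational complex has cohomology $H^*(M)$. We use this only for comparison.

To include gauge symmetry, we use Cartan's complex \cite{BGV,GS1999}. Let a compact Lie group $G$, with Lie algebra $\mathfrak g$, act on a manifold $Y$. Then $C_G(Y)$ consists of the equivariant polynomial maps $\xi\mapsto\sigma(\xi)$ from $\mathfrak g$ to the differential forms on $Y$. The components of $\xi$ have degree two, and the differential is
\begin{equation}\label{eq:cartan}
(\dv\sigma)(\xi)=\upd\sigma(\xi)-\xi_Y\intp\sigma(\xi),
\end{equation}
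where $\xi_Y$ is the vector field generated by $\xi$. The cohomology is $H^*_G(Y)$. It is the de Rham cohomology if $G$ is trivial, and the algebra of invariant polynomials on $\mathfrak g$ if $Y$ is a point. Three standard properties are needed.
\begin{enumerate}
\item[(C1)] A homomorphism $G'\rightarrow G$ and a compatible map $Y'\rightarrow Y$ induce a cochain map $C_G(Y)\rightarrow C_{G'}(Y')$.
\item[(C2)] A smooth equivariant homotopy $\Phi_t$ gives $\Phi_1^*-\Phi_0^*=\dv h+h\dv$, where $h\sigma=\int_0^1(\partial_t\intp\Phi^*\sigma)\,\upd t$.
\item[(C3)] A principal $G$-bundle with connection over $B$, together with a section of the associated $Y$-bundle, gives the Chern--Weil cochain map $\cw$ from $C_G(Y)$ to the forms on $B$. It is natural with respect to pullbacks in $B$ and to the maps in (C1).
\end{enumerate}

\section{Construction of the bicomplex on an arbitrary domain}\label{sec:dom}

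Fix a manifold $M$, a compact Lie group $G$ acting on $M$, and a subgroup $\Gamma\subset\Z^p$. Let $\one_i$ be the $i$th unit vector. A \textit{box} $A\subset\Z^p$ is a product of finite intervals. A \textit{configuration} on $A$ assigns $u_\mbJ\in M$ to each $\mbJ\in A$, and $g_{\mbJ,i}\in G$ to each edge $(\mbJ,\mbJ+\one_i)$ of $A$. The gauge group $G^A$ acts by
\begin{equation}
u_\mbJ\mapsto\gamma_\mbJ u_\mbJ,\qquad g_{\mbJ,i}\mapsto\gamma_\mbJ\, g_{\mbJ,i}\,\gamma_{\mbJ+\one_i}^{-1},
\end{equation}
and its Lie algebra has coordinates $\xi_\mbJ\in\mathfrak g$. If $G$ is trivial, the variables $g$ and $\xi$ are absent.

\begin{defn}
A \textit{domain} assigns to each box $A$ an open, gauge-invariant set $X_A$ of configurations on $A$, compatibly with translations and with restriction to smaller boxes. A \textit{vertical $l$-form with stencil $A$} is a $\Gamma$-periodic map $\mbn\mapsto\sigma(\mbn)\in C^l_{G^A}(X_A)$ on $\Z^p$. We identify each form with its pullbacks to larger boxes, and denote the resulting direct limit by $\mcV^l$.\footnote{The stencil is independent of $\mbn$. Without some uniformity of this kind, the sum that defines the Euler--Lagrange operator need not be finite.}
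\end{defn}

The shift $\es_\mbK$ replaces $\mbn$ by $\mbn+\mbK$ and every subscript $\mbJ$ by $\mbJ+\mbK$; it commutes with $\dv$. Write $\es_i=\es_{\one_i}$. Let $\Lambda$ be the exterior algebra on $\Delta^1,\dots,\Delta^p$, with $\volf=\Delta^1\wedge\cdots\wedge\Delta^p$. The bicomplex consists of the spaces $\Omega^{k,l}=\Lambda^k\otimes\mcV^l$. Its differentials act on $\sigma=\sum_{|I|=k}\Delta^I\wedge\sigma_I$ by
\begin{equation}
\dDh\sigma=\sum_i\Delta^i\wedge(\es_i-\id)\sigma,\qquad
\dv\sigma=(-1)^k\sum_I\Delta^I\wedge\dv\sigma_I,
\end{equation}
and the total differential is $\dD=\dDh+\dv$.

Let $\mcN_\mbJ$ be the derivation that counts the vertical degree located at $\mbJ$. It fixes one-forms on the factors $u_\mbJ$ and $g_{\mbJ,i}$, doubles the components of $\xi_\mbJ$, and annihilates functions and all other generators. Gauge transformations act factor by factor, so $\mcN_\mbJ$ acts on $\mcV^l$. Moreover,
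\begin{equation}\label{eq:count}
\sum_\mbJ\mcN_\mbJ=l\,\id,\qquad \es_\mbK\mcN_\mbJ=\mcN_{\mbJ+\mbK}\es_\mbK.
\end{equation}
For $l\geq1$, define the interior Euler operator on $\Omega^{p,l}$ by
\begin{equation}
\Iop\sigma=\frac1l\sum_\mbJ\es_{-\mbJ}\mcN_\mbJ\sigma,
\end{equation}
and set $\Iop=0$ on $\Omega^{k,l}$ for $k<p$. With $\mathscr F^l=\Iop(\Omega^{p,l})$ and $\Eop=\Iop\dv$, the \textit{variational complex} is
\begin{equation}\label{eq:var}
\Omega^{0,0}\xrightarrow{\dDh}\cdots\xrightarrow{\dDh}\Omega^{p,0}\xrightarrow{\Eop}\mathscr F^1\xrightarrow{\Iop\dv}\mathscr F^2\xrightarrow{\Iop\dv}\cdots.
\end{equation}
We denote its cohomology by $\Hv^m$, giving $\mathscr F^l$ the degree $p+l$. A Lagrangian $L\in\mcV^0$ is \textit{null} if $\Eop(L\volf)=0$. Thus $\Hv^p$ is the space of null Lagrangians modulo divergences, while $\Hv^{p+1}$ contains the obstructions to the inverse problem. The bicomplex of \cite{PH2023} is the case $M=\R^q$, $G=1$, $\Gamma=0$, $X_A=M^A$.

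\begin{thm}\label{thm:rows}
On every domain, $\Iop$ is a projection and the row
\begin{equation}
0\rightarrow\Omega^{0,l}\xrightarrow{\dDh}\cdots\xrightarrow{\dDh}\Omega^{p,l}\xrightarrow{\Iop}\mathscr F^l\rightarrow0
\end{equation}
is exact for each $l\geq1$. The sequence \eqref{eq:var} is a complex, and $\Hv^*$ is naturally isomorphic to the cohomology of $\dD$.
\end{thm}

\begin{proof}
We reduce the row to the Poincar\'e lemma for finitely supported lattice forms (cf.\ \cite{Lu1999}). Consider the two-term complex $\R[z^{\pm1}]\rightarrow\Delta\,\R[z^{\pm1}]$ with differential $D f=\Delta(z-1)f$. Define
\[
\pi(\Delta f)=\Delta f(1),\qquad h(\Delta f)=\frac{f(z)-f(1)}{z-1},\qquad \pi f=hf=0,
\]
so that $Dh+hD=\id-\pi$ and $\pi D=D\pi=0$. Let $\mcK=\Lambda\otimes\R[z_1^{\pm1},\dots,z_p^{\pm1}]$ be the $p$-fold tensor power of this complex. With the usual sign rule,
\[
h_\mcK=\sum_i\pi^{\otimes(i-1)}\otimes h\otimes\id^{\otimes(p-i)}
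\]
satisfies $Dh_\mcK+h_\mcK D=\id-\pi^{\otimes p}$. So the cohomology of $\mcK$ is $\R$, in degree $p$.

Define $\Lambda$-linear maps between the row $\Lambda\otimes\mcV^l$ and $\mcK\otimes\mcV^l$ by
\[
\alpha(\tau)=\frac1l\sum_\mbJ z^\mbJ\otimes\es_{-\mbJ}\mcN_\mbJ\tau,\qquad \beta(z^\mbJ\otimes\tau)=\es_\mbJ\tau,\qquad\tau\in\mcV^l.
\]
By \eqref{eq:count}, both maps intertwine $\es_i$ with multiplication by $z_i$, and $\beta\alpha=\id$. Also $\beta\pi^{\otimes p}\alpha=\Iop$. Therefore $\hh=\beta h_\mcK\alpha$ satisfies
\begin{equation}\label{eq:hh}
\dDh\hh+\hh\dDh=\id-\Iop,\qquad\Iop\dDh=0.
\end{equation}
These identities show that $\Iop$ is a projection, that the row is exact, and that $\Iop\dv\Iop=\Iop\dv$ on $\Omega^{p,l}$.

Now map a form of total degree $m$ to its $(m,0)$-component if $m\leq p$, and to $\Iop$ of its $(p,m-p)$-component if $m>p$. This map is surjective, and the identities above show that it intertwines $\dD$ with the arrows in \eqref{eq:var}. Its kernel is the total complex of a first-quadrant bicomplex with exact rows, so the kernel is acyclic.
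\end{proof}

\begin{exm}
The variational complex itself depends on the domain. The Toda-type Lagrangian $\ln|(u_{1,0}-u_{0,1})/(u_{1,1}-u)|$ in \cite{PH2023} is defined where diagonal neighbours have distinct values. On this domain, $L=\operatorname{sgn}(u_{1,1}-u)$ is smooth and null. It is not a divergence, because its sum over a large box can be changed by altering the value of $u$ at the centre only.
\end{exm}

\section{Unrestricted fields with values in a manifold}\label{sec:free}

In this section, $G$ is trivial and $X_A=M^A$. Let $\mathcal T$ be the set of nonempty finite sets $T\subset\Z^p$ on which each coordinate has minimum zero. Every nonempty finite subset of $\Z^p$ is uniquely of the form $T+\mbK$ with $T\in\mathcal T$. Let $W^l_T$ be the dual of the part of degree $l$ in $\widetilde H_*(M)^{\otimes|T|}$, where $\widetilde H_*$ is reduced homology.

\begin{thm}\label{thm:free}
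For every manifold $M$ and every $\Gamma$,
\begin{equation}\label{eq:free}
\Hv^m\cong H^m(\R^p/\Gamma)\oplus\bigoplus_{T\in\mathcal T}\Map\big(\Z^p/\Gamma,\,W_T^{m-p}\big).
\end{equation}
For $\Gamma=0$, the augmented bicomplex is exact if and only if $\widetilde H_*(M)=0$.
\end{thm}

Here exactness has the same meaning as in \cite{PH2023}: the interior rows are exact, the columns are exact at each $l\geq1$, and $\Hv^*$ consists of the constants.

\begin{proof}
We use the decomposition by inclusion and exclusion that is familiar for Gibbs potentials \cite{Gr1973}. Choose $o\in M$, and let $e_\mbJ$ be the pullback by the map that sets $u_\mbJ=o$. These operators are commuting projections, and they commute with $\dv$ and every $\mcN_\mbK$. Expanding $\prod_{\mbJ\in A}\{e_\mbJ+(\id-e_\mbJ)\}$ gives $\mcV=\bigoplus_T\mcV_T$, where $T$ runs over all finite sets and
\[
\mcV_T=\{\sigma:\ e_\mbJ\sigma=0\text{ for }\mbJ\in T,\quad e_\mbJ\sigma=\sigma\text{ for }\mbJ\notin T\}.
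\]
As $\es_\mbK\mcV_T=\mcV_{T+\mbK}$, the map $z^\mbK\otimes\tau\mapsto\es_\mbK\tau$ identifies the bicomplex with
\begin{equation}\label{eq:split}
(\Lambda\otimes\mcV_\emptyset)\oplus\bigoplus_{T\in\mathcal T}\mcK\otimes\mcV_T.
\end{equation}
Here $\mcV_\emptyset=\Map(\Z^p/\Gamma,\R)$, so the first summand is the cubical cochain complex of $\R^p/\Gamma$. The total cohomology of $\mcK\otimes\mcV_T$ in degree $m$ is $H^{m-p}(\mcV_T,\dv)$. By the de Rham and K\"unneth theorems, $H^*(M^T)$ is dual to $H_*(M)^{\otimes|T|}$, on which $\id-e_\mbJ$ projects the $\mbJ$th factor onto $\widetilde H_*(M)$. Hence $H^l(\mcV_T,\dv)=\Map(\Z^p/\Gamma,W^l_T)$, and Theorem \ref{thm:rows} gives \eqref{eq:free}.

If $\widetilde H_*(M)=0$, all $W^l_T$ vanish, which gives exactness for $\Gamma=0$. Otherwise, $T=\{\zero\}$ contributes to \eqref{eq:free} in some degree $m\geq p$.
\end{proof}

\begin{exm}
If $M$ is connected then $W^l_T=0$ for $l<|T|$. So for $\Gamma=0$, every null Lagrangian is a divergence, and the obstructions to the inverse problem form the space $\Map(\Z^p,H^1(M))$. In the differential case, the corresponding groups are $H^p(M)$ and $H^{p+1}(M)$. For instance, the degree of a map from a two-torus to $S^2$ has no smooth density on unrestricted lattice fields.
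\end{exm}

The splitting \eqref{eq:split} also controls stencils. Given a box $A$, let $A_I$ be obtained by deleting the last layer of $A$ in each direction $i\notin I$. We say that $\sum\Delta^I\wedge\sigma_I$ \textit{fits} $A$ if each $\sigma_I$ involves only the sites in $A_I$. This property is preserved by $\dDh$.

\begin{prop}
Let $M$ be connected.
\begin{enumerate}
\item[(i)] A horizontally exact form that fits $A$ is $\dDh$ of a form that fits $A$. In particular, a null Lagrangian with stencil $A$ equals $L|_{u\equiv o}+\sum_i(\es_i-\id)F^i$, where both $F^i$ and $\es_iF^i$ have stencil $A$.
\item[(ii)] If $\Eop(L\volf)$ has stencil $\prod_i[-r_i,r_i]$, then $L$ differs by a divergence from a Lagrangian with stencil $\prod_i[0,r_i]$.
\end{enumerate}
\end{prop}

The converses are immediate, so both bounds are optimal.

\begin{proof}
(i) The forms that fit $A$ make up a subcomplex of each row, which splits according to \eqref{eq:split} and contains the first summand. Its $T$-summand is zero if no translate of $T$ lies in $A$. Otherwise, it is the tensor product of $\mcV^l_T$ with $p$ complexes of the form
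\[
\operatorname{span}(z^a,\dots,z^{b-1})\xrightarrow{\ D\ }\Delta\operatorname{span}(z^a,\dots,z^b),\qquad a\leq b.
\]
Each of these has the same cohomology as the full two-term complex, detected by setting $z=1$. So the inclusion of the subcomplex is injective on cohomology.

(ii) Modulo a divergence, $L=L_\emptyset+\sum_{T\in\mathcal T}L_T$ with $L_T\in\mcV_T$. The terms $\es_{-\mbJ}\mcN_\mbJ\dv L_T$, for $\mbJ\in T$, lie in the distinct summands $\mcV_{T-\mbJ}$. If $T\not\subset\prod_i[0,r_i]$, there is a $\mbJ\in T$ with $T-\mbJ\not\subset\prod_i[-r_i,r_i]$, so $\mcN_\mbJ\dv L_T=0$. Then $L_T$ is independent of $u_\mbJ$, and $L_T=e_\mbJ L_T=0$.
\end{proof}

\section{Takens' theorem for slowly varying fields}\label{sec:slow}

Now let $M$ be compact, with a $G$-invariant Riemannian metric, and give $G$ a bi-invariant metric. To each edge and each unit square of the lattice, attach the gauge-invariant quantity
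\begin{equation}
a=\dist(u_\mbJ,\ g_{\mbJ,i}\,u_{\mbJ+\one_i})^2,\qquad
a=\dist(g_{\mbJ,i}\,g_{\mbJ+\one_i,j},\ g_{\mbJ,j}\,g_{\mbJ+\one_j,i})^2,
\end{equation}
respectively. The \textit{type} $I$ of the cell is $\{i\}$ or $\{i,j\}$; there are at most $p^2$ types. For a unit $p$-cube $C$, let $a_I(C)$ be the largest value of $a$ on the cells of type $I$ in $C\cap A$ (or zero if there are none).

\begin{defn}
Let $\epsilon>0$ and $0<\kappa\leq1$. The domain of \textit{slowly varying} fields consists of the configurations such that
\begin{equation}\label{eq:slow}
\max_I a_I(C)+\kappa\sum_I a_I(C)<\epsilon^2\qquad\text{for every unit cube }C.
\end{equation}
\end{defn}

The sum in \eqref{eq:slow} is a lattice version of the energy density $|\nabla u|^2+|F|^2$, where $F$ is the curvature. Setting $u_\mbJ=u$, $g_{\mbJ,i}=1$ and $\xi_\mbJ=\xi$ for all $\mbJ$ restricts forms to the constant configurations. By (C1), this gives a cochain map
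\[
\res:\mcV\rightarrow\Map(\Z^p/\Gamma,C_G(M)),
\]
which commutes with shifts. It has a right inverse, $\ev$, which substitutes $(u_\zero,\xi_\zero)$ for $(u,\xi)$.

\begin{thm}\label{thm:main}
There is a constant $c_0>0$, depending only on $p$, $M$ and $G$, with the following property. If $0<\kappa\leq1$ and $0<\epsilon\leq c_0\kappa$ then, on the domain of slowly varying fields, $\res$ induces isomorphisms
\[
\Hv^m\cong\bigoplus_{k+l=m}H^k(\R^p/\Gamma)\otimes H^l_G(M)
\]
for all $m$ and $\Gamma$. For $\Gamma=\Z^p$, this and Theorem \ref{thm:rows} also hold for exponentially local forms.
\end{thm}

For $G=1$ and $\Gamma=0$, this is Takens' formula, $\Hv^m\cong H^m(M)$. The main difficulty is to contract configurations on arbitrarily large boxes without leaving the domain, since curvature can make geodesic interpolation increase $a$. We collapse one layer at a time and show that the energy gained across the layer pays for this increase. Let $F_A$ be the set of \textit{flat} configurations, on which every $a$ is zero.

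\begin{lem}\label{lem:fold}
The constant $c_0$ can be chosen so that, for $\epsilon\leq c_0\kappa$ and every $A=[-N,N]^p$, the identity map of $X_A$ is equivariantly homotopic to a map $\varrho:X_A\rightarrow F_A$ that leaves $u_\zero$ unchanged.
\end{lem}

\begin{proof}
Fix a direction $i$, and call the set $j^i=s$ the $s$th layer. Let $\lambda_\mbJ$ be the ordered product of the edge variables along the straight path from layer $0$ to $\mbJ$, with inverses for edges traversed backwards. The gauge transformation $\lambda$ makes every $g_{\mbJ,i}$ equal to $1$. What remains is a sequence $y_{-N},\dots,y_N$ of configurations on a $(p-1)$-dimensional box. A gauge transformation of the original configuration acts on every $y_s$ by the same isometry, namely by its restriction to layer $0$.

In this gauge, the values of $a$ on cells whose type contains $i$ are the squared distances between corresponding components of consecutive $y_s$. They are less than $\epsilon^2$. Take $c_0$ to be less than half of the injectivity radii of $M$ and $G$, and join corresponding components by minimal geodesics. This defines $y_\tau$ for real $\tau\in[-N,N]$. For $0\leq\tau\leq N$, let $\Phi_\tau$ apply $\lambda$, replace each $y_s$ by $y_{\min(s,\tau)}$, and then apply $\lambda^{-1}$. The map $\Phi_\tau$ is equivariant, $\Phi_N=\id$, and the homotopy is smooth on each interval $s\leq\tau\leq s+1$.

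We claim that $\Phi_\tau$ preserves \eqref{eq:slow}. Write $\tau=s+t$ with $0\leq t\leq1$. Cubes below layer $s$ are unchanged. Let $C$ be a cube between layers $s$ and $s+1$, and put
\[
V=\sum_{I\ni i}a_I(C),
\]
evaluated on the original configuration. If $i\in I$, then $\Phi_\tau$ multiplies $a_I(C)$ by $t^2$.

On a cell in the upper face of $C$, the new value of $a$ is $f(t)=a(y_{s+t})$. Here $a$ is a function on the compact manifold $M^2\times G$ or $G^4$, and $y_{s+t}$ traces a geodesic in that manifold. The squared speed is at most $2V$, and is also at most $4\epsilon^2$. As $\sqrt a$ is Lipschitz where it is finite, $\sqrt a=O(\epsilon)$ along the geodesic. Every point lies within distance $\sqrt a$ of the zero set of $a$, as one sees by moving a single variable. Near this set $a$ is smooth, and on it the Hessian of $a$ is positive semidefinite, because $a\geq0$. By compactness, once $c_0$ is small, the Hessian along the geodesic is bounded below by $-C_0\epsilon$, where $C_0$ depends only on $M$ and $G$. Thus $f''\geq-2C_0\epsilon V$, and
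\[
f(t)\leq(1-t)f(0)+tf(1)+C_0\epsilon V\,t(1-t).
\]
So if $i\notin I$, then $a_I(C)$ increases by at most $C_0\epsilon V(1-t)$. Altogether, the left-hand side of \eqref{eq:slow} increases by at most
\begin{equation}
(1+p^2)C_0\epsilon V(1-t)-\kappa V(1-t^2)\leq(1-t)V\{(1+p^2)C_0\epsilon-\kappa\}.
\end{equation}
This is nonpositive if $(1+p^2)C_0c_0\leq1$. A cube above $C$ has $y_\tau$ on both faces, so none of its values $a_I$ exceeds the corresponding new value for $C$. This proves the claim.

Let $\tau$ decrease from $N$ to $0$, and then treat the negative layers in the same way. Afterwards, $a$ vanishes on all cells whose type contains $i$. On any other cell, it takes a value previously taken on a cell of the same type. So doing this for $i=1,\dots,p$ in turn ends in $F_A$. No step alters $u_\zero$.
\end{proof}

\begin{lem}\label{lem:hv}
For $\epsilon\leq c_0\kappa$, there is a linear map $\hv:\mcV^l\rightarrow\mcV^{l-1}$ such that
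\begin{equation}\label{eq:hv}
\dv\hv+\hv\dv=\id-\ev\circ\res.
\end{equation}
\end{lem}

\begin{proof}
Work at a fixed $\mbn$, with $A=[-N,N]^p$, and let $\iota:F_A\rightarrow X_A$ be the inclusion. Lemma \ref{lem:fold} and (C2) give $\id-\varrho^*\iota^*=\dv h_1+h_1\dv$. On $F_A$ we use the standard contraction of the Weil algebra \cite{GS1999}, as follows.

Every flat configuration on a box is uniquely of the form
\[
u_\mbJ=w_\mbJ u_\zero,\qquad g_{\mbJ,i}=w_\mbJ w_{\mbJ+\one_i}^{-1},\qquad w_\mbJ\in G,\quad w_\zero=1,
\]
and gauge transformations act by $w_\mbJ\mapsto\gamma_\mbJ w_\mbJ\gamma_\zero^{-1}$. For $\mbJ\neq\zero$, put
\[
\vartheta_\mbJ=w_\mbJ^{-1}\upd w_\mbJ,\qquad
\varphi_\mbJ=\dv\vartheta_\mbJ=-\tfrac12[\vartheta_\mbJ,\vartheta_\mbJ]-\Ad(w_\mbJ^{-1})\xi_\mbJ+\xi_\zero.
\]
The square of the operator \eqref{eq:cartan} is minus the Lie derivative along $\xi$, so $\dv\varphi_\mbJ=-[\xi_\zero,\vartheta_\mbJ]$.

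Let $\mathcal B$ be the algebra of forms in $u_\zero$ that depend polynomially on $\xi_\zero$. The subgroup $\gamma_\zero=1$ acts simply transitively on the variables $w$. So its invariants are freely generated over $\mathcal B$ by the components of $\vartheta_\mbJ$ and $\Ad(w_\mbJ^{-1})\xi_\mbJ$, or equivalently by those of $\vartheta_\mbJ$ and $\varphi_\mbJ$. Call the polynomial degree in $(\vartheta,\varphi)$ the weight; it is preserved by $\dv$. Let $\partial$ be the odd derivation with $\partial\mathcal B=0$, $\partial\vartheta_\mbJ=0$ and $\partial\varphi_\mbJ=\vartheta_\mbJ$. Evaluation on the generators shows that $\dv\partial+\partial\dv$ multiplies by the weight. Moreover, $\partial$ commutes with the action of $\gamma_\zero$, under which both $\vartheta_\mbJ$ and $\varphi_\mbJ$ transform by $\Ad$.

Set $h_0=\partial/n$ in weight $n>0$, and $h_0=0$ in weight zero. The weight-zero part of a form is found by setting $w_\mbJ=1$ and $\xi_\mbJ=\xi_\zero$, that is, by applying $\res$. Hence $\hv=h_1+\varrho^*h_0\iota^*$ satisfies \eqref{eq:hv}. Increasing $N$ only adds homotopies that are stationary on the smaller box, together with further generators $\vartheta_\mbJ,\varphi_\mbJ$. So $\hv$ is well defined on $\mcV$.
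\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\res$ is a morphism of bicomplexes. By Lemma \ref{lem:hv}, it is an isomorphism on the cohomology of each column. There are finitely many columns, so it is an isomorphism on total cohomology. As a complex of vector spaces, $C_G(M)$ is homotopy equivalent to $H^*_G(M)$. So the total complex of the target is homotopy equivalent to the cubical cochain complex of $\R^p/\Gamma$ with coefficients in $H^*_G(M)$. Now apply Theorem \ref{thm:rows}. The Appendix shows that \eqref{eq:hh} and \eqref{eq:hv} hold for exponentially local forms, so the same argument applies to them.
\end{proof}

\begin{rem}
For trivial $G$ and finite stencils, $M$ need not be compact. It is enough that the metric is complete, with bounded curvature and positive injectivity radius, for then the second variation formula gives $f''\geq-C\epsilon^2V$ in Lemma \ref{lem:fold}. Every manifold has such a metric \cite{Gr1978}.
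\end{rem}

\section{Null Lagrangians and topological charges}\label{sec:null}

In this section $\Gamma=\Z^p$, so that $H^*(\R^p/\Gamma)=\Lambda$. We show that the classes in $\Hv^p$ are lattice versions of the Chern--Weil densities.

Let $B=\R^p/\Gamma'$, where $\Gamma'\subset\Z^p$ has finite index. A \textit{smooth field} on $B$ is a principal $G$-bundle with a connection and a section of the associated $M$-bundle. Its \textit{sample} at $(\mbx,t)\in B\times[0,1]$ is the following configuration, which is defined up to gauge. The variable $u_\mbJ$ is the value of the section at $\mbx+t\mbJ$, and $g_{\mbJ,i}$ is the parallel transport along the segment from $\mbx+t(\mbJ+\one_i)$ to $\mbx+t\mbJ$. All samples are slowly varying if the curvature and the covariant derivative of the section are sufficiently small.

\begin{thm}\label{thm:null}
Let $\epsilon\leq c_0\kappa$, and let $\omega=\sum_I\Delta^I\otimes[\omega_I]$ run through a basis of $\bigoplus_k\Lambda^k\otimes H_G^{p-k}(M)$. There are gauge-invariant null Lagrangians $L_\omega$, with finite stencils, that have the following properties.
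\begin{enumerate}
\item[(i)] Every autonomous, gauge-invariant null Lagrangian $L$ on slowly varying fields can be written as
\begin{equation}\label{eq:null}
L=\sum_\omega c_\omega L_\omega+\sum_i(\es_i-\id)F^i,
\end{equation}
with unique constants $c_\omega$ and gauge-invariant functions $F^i$. This holds both for finite stencils and for exponentially local functions.
\item[(ii)] If all samples of a smooth field are slowly varying, then on its sample at $(\zero,1)$,
\begin{equation}\label{eq:charge}
\sum_{\mbn\in\Z^p/\Gamma'}\es_\mbn L_\omega=\sum_I\int_B\upd x^I\wedge\cw(\omega_I).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, there is a $\dD$-closed form $\sigma$ of total degree $p$, with finite stencil, such that $\res\sigma$ represents $\omega$. Let $L_\omega\volf$ be its $(p,0)$-component. Then (i) is the case $m=p$ of that theorem.

For (ii), note that the product of the fibres at the points $\mbx+t\mbJ$, $\mbJ\in A$, is a principal $G^A$-bundle with connection over $B\times[0,1]$. Sampling is a section of the associated $X_A$-bundle. Apply (C3) and average over translations of $B$. This gives a cochain map $\chi$ from $\mcV$ to forms in $\upd x^i$ and $\upd t$ whose coefficients depend only on $t$. By naturality, $\chi$ turns $\es_i$ into pullback by $(\mbx,t)\mapsto(\mbx+t\one_i,t)$, which replaces $\upd x^i$ by $\upd x^i+\upd t$. Thus $\es_i-\id$ becomes $\upd t\wedge(\partial_{x^i}\intp\,\cdot\,)$.

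Let $\Theta(t)$ be the part of $\chi\sigma$ that does not contain $\upd t$, where the $\Delta^i$ anticommute with all differentials. The equation $\dD\sigma=0$ gives
\[
\Theta'(t)=\sum_i\Delta^i\wedge(\partial_{x^i}\intp\Theta(t)).
\]
So $\Theta(1)$ is obtained from $\Theta(0)$ by substituting $\upd x^i+\Delta^i$ for $\upd x^i$. At $t=0$ the samples are constant, so $\Theta(0)$ is the average of $\sum_I\Delta^I\wedge\cw(\omega_I)$. Comparing coefficients of $\volf$, we find that the integral over $\mbx\in B$ of $L_\omega$, evaluated on the sample at $(\mbx,1)$, is the right-hand side of \eqref{eq:charge}. This integral is also the mean over $\mbx$ of the lattice sum $\sum_\mbn\es_\mbn L_\omega$. As $L_\omega$ is null, that sum is independent of $\mbx$.
\end{proof}

\begin{exm}
Let $M$ be a point and $p=4$. For $G=U(1)$, the space $\Hv^4$ has dimension $1+6+1$, in agreement with \cite{Lu1999}. For $G=SU(n)$, $n\geq2$, it has dimension two. So every null Lagrangian is the sum of a constant, a multiple of a density for the second Chern number, and the divergence of a gauge-invariant current.
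\end{exm}

\begin{rem}\label{rem:plaq}
In lattice gauge theory, it is customary to impose only the bound $a<\epsilon^2$ on each cell. For $\epsilon\leq c_0$, that set of fields contains the domain \eqref{eq:slow} with $\kappa=\epsilon/c_0$. This domain in turn contains all fields with $a<\epsilon^2/(1+p^2\epsilon/c_0)$. So under the customary condition, \eqref{eq:null} holds after $\epsilon$ is reduced by $O(\epsilon^2)$. If an operator norm is used in place of the Riemannian distance, a reduction by a constant factor suffices.
\end{rem}

\section{The nearest-neighbour condition}\label{sec:sharp}

It is natural to ask whether Theorem \ref{thm:main} holds with $\kappa=0$ for all small $\epsilon$. In this section $G$ is trivial, stencils are finite, and
\[
X^\epsilon_A=\{u\in M^A:\ \dist(u_\mbJ,u_\mbK)<\epsilon\text{ whenever $\mbJ$ and $\mbK$ are adjacent}\}.
\]

\begin{thm}\label{thm:sharp}
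Consider the domains $X^\epsilon$.
\begin{enumerate}
\item[(i)] If $p\leq2$, then \eqref{eq:main} holds for every compact $M$ and all sufficiently small $\epsilon$.
\item[(ii)] Let $p=3$ and $\Gamma=0$. There is a metric on $M=S^2\times S^2\times S^2$ for which there are arbitrarily small $\epsilon$ such that $\dim\Hv^m>\dim H^m(M)$ for some $m$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
The argument is a version of folding for graph homomorphisms (cf.\ \cite{BK2006}). Take $\epsilon$ below the convexity radius, and order the sites of $A$ lexicographically. Each site $\mbJ$ after the first has one or two earlier neighbours, and some earlier site $\mbJ'$ is equal or adjacent to each of them. As balls of radius $\epsilon$ are convex, $u_\mbJ$ can be moved along the minimal geodesic to $u_{\mbJ'}$ without violating the constraints from earlier sites. So forgetting the last site of an initial segment is a homotopy equivalence. Hence the inclusion of the constant configurations, $M\rightarrow X^\epsilon_A$, is a homotopy equivalence. Therefore $\res$ is an isomorphism on the cohomology of each column, and the proof of Theorem \ref{thm:main} applies.
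\end{proof}

\begin{proof}[Proof of (ii)]
We construct a configuration in which the twelve edges of a large cube form a taut geodesic net, while all other lattice edges are slack. The topology of $X_A^\epsilon$ changes when $\epsilon$ passes the step length of this net.

\smallskip
\noindent\textit{Step 1: the configuration.}
Let $M=\Sigma^3$, where $\Sigma$ is the spheroid parametrized by
\[
(\cos r\cos\theta,\ \cos r\sin\theta,\ \lambda^{-1}\sin r).
\]
The number $\lambda\in(1,2)$ will be chosen in Step 2. The curvature of $\Sigma$ along the equator is $\lambda^2$, and the product of the equators is a flat torus $\mathbb T=(\R/2\pi\Z)^3$. Put
\[
v_1=(0,1,-1),\qquad v_2=(-1,0,1),\qquad v_3=(1,-1,0).
\]
Let $s$ be a large integer, $\delta=2\pi/s$ and $\epsilon_0=\sqrt2\,\delta$. Let $N>3s$ be a multiple of $2s$, so large that
\begin{equation}\label{eq:Nbig}
(1+5s/N)\cos(\delta/3)<1.
\end{equation}
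Take $A=[0,N]^3$, and let $\mcG$ be the graph formed by the $12N$ lattice edges that lie on the edges of this cube.

For real $\mbx\in[0,N]^3$, put $y_n=\min(x^n,N-x^n)$ for $n=1,2,3$, and choose a permutation $(i,j,k)$ with $y_i\geq y_j\geq y_k$. Let $\varsigma=\pm1$ according to whether the number of coordinates exceeding $N/2$ is even or odd. Define
\begin{equation}
\begin{aligned}
r(\mbx)&=\min(\delta y_j/3,\ \pi/2),\\
\theta(\mbx)&=\varsigma\delta\Big\{y_iv_i+\tfrac12\min(1,\,2-4y_i/N)\big(y_j(v_j-v_i)+y_kv_k\big)\Big\}\in\mathbb T.
\end{aligned}
\end{equation}
Let $u^*(\mbx)\in M$ have the three longitudes $\theta(\mbx)$ and the common latitude $r(\mbx)$. The longitudes matter only where $y_j\leq3s/4<N/4$. In that region, the formula for $\theta$ is unchanged by exchanging $i$ and $j$ when $y_i=y_j$, or $j$ and $k$ when $y_j=y_k$. It gives $0\in\mathbb T$ when $y_i=N/2$, which is where $\varsigma$ changes. So $u^*$ is continuous and piecewise smooth, with
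\[
|\upd u^*|^2\leq3\,\upd r^2+\cos^2\!r\,|\upd\theta|^2.
\]

Along any lattice edge, $(i,j,k)$ can be taken to be constant. In direction $j$, the squared speed is at most $\delta^2/3+3\delta^2/2<\epsilon_0^2$. In direction $k$, it is at most $\delta^2/2$. In direction $i$, the speed is at most $\epsilon_0(1+6y_j/N)\cos r$. By \eqref{eq:Nbig}, this is less than $\epsilon_0$ unless $y_j=0$, that is, unless the edge belongs to $\mcG$.

So every lattice edge outside $\mcG$ has length less than $\epsilon_0$ under $u^*$. Each edge of the cube is mapped to a geodesic in $\mathbb T$, in steps of length $\epsilon_0$. At a corner, the outgoing steps are $\varsigma\delta v_1$, $\varsigma\delta v_2$ and $\varsigma\delta v_3$. Thus the outgoing steps sum to zero at every vertex of $\mcG$.

\smallskip
\noindent\textit{Step 2: the change in topology.}
Displace each vertex $\mbJ$ of $\mcG$ by $b_\mbJ\in\R^3$ in longitude, and by signed distances $\nu_\mbJ\in\R^3$ from the equators. Let $e=(\mbJ,\mbK)$ be an edge of $\mcG$ with step $\alpha_e$, and write $b_e=b_\mbK-b_\mbJ$. By the second variation formula, its squared length becomes
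\begin{equation}\label{eq:len}
\ell_e=|\alpha_e+b_e|^2+q_e(\nu)+O\big(|\nu|^2(|\nu|+|b_e|)\big),
\end{equation}
where
\[
q_e(\nu)=\sum_{n=1}^3\frac{\lambda\alpha_e^n}{\sin\lambda\alpha_e^n}\Big\{\big((\nu^n_\mbJ)^2+(\nu^n_\mbK)^2\big)\cos\lambda\alpha_e^n-2\nu^n_\mbJ\nu^n_\mbK\Big\}
\]
and the quotient is $1$ if $\alpha_e^n=0$. The determinant of $Q=\sum_eq_e$ is meromorphic in $\lambda$. It is not identically zero, because $Q$ is positive definite for imaginary $\lambda\neq0$. There are countably many pairs $(s,N)$, so we can fix $\lambda\in(1,2)$ such that $Q$ is nondegenerate for all of them. Let $V_+$ and $V_-$ be the sums of the positive and negative eigenspaces of $Q$. Constant nonzero $\nu$ give $Q<0$, so $d=\dim V_-\geq1$.

Consider the linear map $b\mapsto(2\alpha_e\cdot b_e)_e$. A system of edge weights annihilates its image exactly when the weighted outgoing steps sum to zero at every vertex. Up to scale, the only relation between the $v_n$ is $v_1+v_2+v_3=0$, so this happens exactly when all weights are equal. Hence the image consists of all vectors with zero sum. We can therefore choose $b(\nu)$, quadratic in $\nu$, such that \eqref{eq:len} becomes
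\[
\ell_e=\epsilon_0^2+\frac{Q(\nu)}{12N}+O(|\nu|^3)\qquad\text{for every edge $e$ of }\mcG.
\]
Let $\nu$ range over a small closed ball in $V_-$, and keep the sites outside $\mcG$ fixed. This gives a $d$-dimensional disc $\mathcal D\subset M^A$, centred at $u^*$. Apart from its centre, it lies in $X_A^{\epsilon_0}$; the whole disc lies in $X_A^{\epsilon_1}$ for every $\epsilon_1>\epsilon_0$.

For small $\eta>0$, let $Z\subset M^A$ consist of the configurations whose restriction to $\mcG$ satisfies
\[
\nu\in V_+,\qquad \rho^2:=|\nu|^2+\sum_e|b_e|^2<\eta^2.
\]
(The constant part of $b$ ranges over $\mathbb T$, which acts by isometries.) Then $Z$ is a submanifold of codimension $d$, co-oriented by $V_-$. The terms linear in $b$ cancel when \eqref{eq:len} is summed. So there is a $c>0$ such that $\sum_e\ell_e\geq12N\epsilon_0^2+c\rho^2$ on the closure of $Z$. Consequently, $Z$ is disjoint from $X_A^{\epsilon_0}$, and $Z\cap X_A^{\epsilon_1}$ is closed in $X_A^{\epsilon_1}$ if $12N(\epsilon_1^2-\epsilon_0^2)<c\eta^2$. The disc $\mathcal D$ meets $Z$ once, transversally, so
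\[
H_d(X_A^{\epsilon_1},X_A^{\epsilon_0})\neq0.
\]
Thus for $\epsilon=\epsilon_0$ or $\epsilon=\epsilon_1$, the inclusion $M\rightarrow X^\epsilon_A$ is not a homology isomorphism. Fix this $\epsilon$, which can be made arbitrarily small by increasing $s$.

\smallskip
\noindent\textit{Step 3: a new class in the variational complex.}
For a face $F$ of $A$ (including $A$ itself), let $\widetilde\Omega(F)$ be the complex of forms on $X_F^\epsilon$ whose restriction to the constant configurations is zero. The restriction $X^\epsilon_A\rightarrow X^\epsilon_F$ has a section, so $\widetilde\Omega(F)\subset\widetilde\Omega(A)$. By the proof of (i), $\widetilde\Omega(F)$ is acyclic for every proper face. By Step 2, $\widetilde\Omega(A)$ contains a closed form $\psi$ that is not exact there.

Let $\sigma$ equal $\volf\wedge\psi$ at $\mbn=\zero$ and vanish elsewhere. It is a $\dD$-closed element of $\ker(\res)$. Suppose that $\sigma=\dD\tau$ with $\res\tau=0$. Let $\phi:\Z^3\rightarrow A$ be the nearest-point map. In $\tau_I(\mbn)$, replace each $u_\mbJ$ by $u_{\phi(\mbn+\mbJ)}$, and attach the result to the cell $\mbn+[0,1]^I$. This produces a cubical cochain $\hat\tau$ on $\R^3$ with values in $\widetilde\Omega(A)$, and it turns $\dDh$ into the coboundary.

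As $\tau$ has a finite stencil, $\hat\tau$ has the following property for some large integer $R$. Its value on a cell lies in $\widetilde\Omega(F)$, where $F$ is cut out by $j^n=N$ for each $n$ such that $x^n\geq R$ on the cell, and by $j^n=0$ for each $n$ such that $x^n\leq-R$ on the cell. On the complement of $(-R,R)^3$, all of these faces are proper. So there the cochains with this property form a bicomplex with acyclic columns. As $\hat\tau$ is closed there, it equals $\dD\zeta$ there for some $\zeta$. Extend $\zeta$ by zero. Then $\hat\tau-\dD\zeta$ has finite support, and its differential is $\psi$ on one $3$-cell and zero elsewhere. Summing over all $3$-cells shows that $\psi$ is exact in $\widetilde\Omega(A)$, which is a contradiction.

So $\ker(\res)$ has nonzero total cohomology. For small $\epsilon$, the domain $X^\epsilon$ is contained in one to which Theorem \ref{thm:main} applies, so $\res$ is surjective on cohomology. The long exact sequence now gives $\Hv^m\cong H^m(M)\oplus H^m(\ker(\res))$, which proves (ii).
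\end{proof}

\section{Concluding remarks}

The interior rows of the difference variational bicomplex are exact on every domain, just as in the differential case. The variational complex behaves differently, because the values of a lattice field at distinct sites can be chosen independently. For unrestricted fields, each finite set of sites makes its own contribution to \eqref{eq:free}. A small bound on the energy density replaces these contributions by the continuum classes.

Theorem \ref{thm:sharp} shows that the energy term cannot be omitted from Theorem \ref{thm:main}. However, our counterexample uses matter fields. For pure nonabelian gauge fields, we have not determined whether the reduction of $\epsilon$ by $O(\epsilon^2)$ in Remark \ref{rem:plaq} is necessary. Nor have we treated the bicomplex restricted to the solutions of a given system.

\appendix
\section{Exponentially local forms}

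Here $\Gamma=\Z^p$, and the domain is \eqref{eq:slow} with $\epsilon\leq c_0\kappa$. Choose a basis of $\mathfrak g$, regarded also as left-invariant vector fields, and finitely many vector fields that span each tangent space of $M$. Copy these to every site and edge. The \textit{coefficients} of a form are the functions obtained by evaluating it on these fields and expanding in the components of $\xi$. Let $\|\sigma\|_r$ be the supremum of the absolute values of the coefficients and their derivatives of order at most $r$ along the same fields. Every slowly varying configuration on a box extends to $\Z^p$, by repeating the boundary layers with the new transverse edge variables equal to $1$. So the norm does not depend on the choice of stencil.

A form is \textit{exponentially local} if it is a sum $\sum_{N\geq1}\sigma_N$, where $\sigma_N$ has stencil $[-N,N]^p$ and, for some $\mu>0$,
\[
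\|\sigma_N\|_r\leq C_re^{-\mu N}\qquad\text{for all }r,N.
\]
Two series define the same form if their coefficients have the same sums on all slowly varying configurations on $\Z^p$. For functions, this is the notion of locality used in \cite{Lu1999}.

\begin{prop}
The operators $\dDh$, $\dv$, $\Iop$, $\hh$, $\ev\circ\res$ and $\hv$ act termwise on exponentially local forms, and \eqref{eq:hh} and \eqref{eq:hv} remain valid.
\end{prop}

\begin{proof}
Call a linear operator $P$ on forms of a fixed degree \textit{tame} if it enlarges stencils $[-N,N]^p$ by at most a constant factor and, for every $r$, there are $C,b,r'$ such that
\[
\|P\sigma\|_r\leq CN^b\|\sigma\|_{r'}
\]
whenever $\sigma$ has stencil $[-N,N]^p$. A tame operator maps an exponentially decaying series to another one. The result depends only on the sum of the series. Indeed, if $\sum\sigma_N=0$, the partial sum $s_N$ equals minus the tail. The tail can be differentiated termwise, because \eqref{eq:slow} is preserved by small changes in finitely many variables. So $\|s_N\|_{r'}=O(e^{-\mu N})$, and $\|Ps_N\|_0\rightarrow0$. Identities between tame operators hold termwise, so it remains to check tameness.

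This is immediate for $\dDh$, $\dv$ and $\ev\circ\res$; note that $\sum\res\sigma_N$ converges with all derivatives. Each component of $\Iop$ or $\hh$ is a sum of $O(N^{p+1})$ terms $\pm l^{-1}\es_\mbK\mcN_\mbJ$ with $\mbJ,\mbK\in[-N,N]^p$, so these operators are tame.

Now consider $\hv=h_1+\varrho^*h_0\iota^*$, which preserves the stencil $[-N,N]^p$. The operator $h_1$ is a sum of $2pN$ integrals over unit intervals, each involving a composite of at most $2p$ maps of the type $\Phi_\tau$. Each component of $\Phi_\tau$ is one of finitely many smooth functions, with bounded derivatives, of $t$, of boundedly many variables, and of boundedly many products $\lambda_\mbJ$. Embedding $G$ in an orthogonal group shows that the derivatives of any given order of such a product are bounded independently of its length. The chain rule contributes a factor $O(N^p)$ for each derivative or differential, so $h_1$ is tame. The same estimates apply to $\iota^*$ and $\varrho^*$ in the coordinates $(w,u_\zero)$ on $F_A$.

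Finally, an equivariant $l$-form on $F_A$ is a sum of $O(N^{pl})$ monomials in $(\vartheta,\varphi)$. Their coefficients in $\mathcal B$ are found from the value of the form at $w=1$ by substituting $\xi_\mbJ=\xi_\zero-\varphi_\mbJ-\frac12[\vartheta_\mbJ,\vartheta_\mbJ]$, so they satisfy polynomial bounds. The operator $h_0$ replaces each monomial by a combination of at most $l$ monomials with bounded coefficients. Hence $\hv$ is tame.
\end{proof}

\end{document}
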